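\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=31mm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Quantum invariants and fast evaluation at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the colored Jones and Kashaev invariants of any fixed link,
and the $\mathrm{SU}(2)$ Witten--Reshetikhin--Turaev invariants of any
fixed closed $3$-manifold, can be evaluated to $n$ bits in time
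polynomial in $n$ and $\log N$ at almost all primitive $N$-th roots of
unity. At an arbitrary root $e^{2\pi \ii h/N}$ the time is polynomial in
$n$ and the sum of the partial quotients of $h/N$. For the figure-eight
knot this is optimal up to the exponent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
Reshetikhin and Turaev constructed an invariant $\tau_q(Y)$ of closed
oriented $3$-manifolds from the colored Jones polynomials at a root of
unity $q$ \cite{RT,KM}. The same polynomials give Kashaev's knot
invariant $\langle K\rangle_q$ \cite{Kashaev,MM}. The volume conjecture
and its modular refinements \cite{Zagier,GZ} concern these numbers when
the topological object is fixed and the order $N$ of $q$ grows. This
paper asks what it costs to compute them in that regime. The root of
unity is specified by $O(\log N)$ bits. Can the invariant be evaluated
in time polynomial in $\log N$?

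\noindent
All general algorithms known to us need a power of $N$. State sums take
$N^{O(1)}$ operations, with an exponent that can be bounded in terms of
treewidth \cite{BMS}. Garoufalidis and L\^e proved that the colored Jones
polynomials of a knot satisfy a $q$-difference equation \cite{GL}.
Bostan and Yurkevich compute the $N$-th term of a nonsingular recurrence
of this kind in $N^{1/2+o(1)}$ arithmetic operations \cite{BY}. These
methods are exact, whereas we ask for a complex number to a prescribed
accuracy. Polylogarithmic algorithms exist for two simpler kinds of
sums: Barvinok's for lattice points in polytopes of fixed dimension
\cite{Barvinok}, and Hiary's for truncated theta sums \cite{Hiary}. A
quantum invariant combines a polytope and a quadratic phase with a
product of $q$-Pochhammer symbols
\[
 (q)_m=\prod_{j=1}^m(1-q^j),\qquad q=\e(h/N),\qquad \e(x)=e^{2\pi \ii x}.
\]

\noindent
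Our running times are measured by
\[
 \Sigma=a_1+\dots+a_s,\qquad\text{where}\quad
 h/N=[a_0;a_1,\dots,a_s].
\]
This quantity is of order $\log N$ for a quotient of consecutive
Fibonacci numbers. For most $h$ it is at most $(\log N)^3$. The simplest
case of our result is the figure-eight knot, for which
\begin{equation}\label{eq:41}
 \langle 4_1\rangle_q=\sum_{m=0}^{N-1}|(q)_m|^2 .
\end{equation}

\begin{theorem}\label{thm:special}
At every root of unity $q\neq1$, the number $\langle 4_1\rangle_q$ can be
computed to $n$ bits after the binary point in time polynomial in the
length $n+\log_2\langle 4_1\rangle_q$ of the answer.
\end{theorem}

\noindent
The algorithm uses neither the positivity of the terms in \eqref{eq:41}
nor the fact that there is only one index. Our main theorem covers all
links and all closed oriented $3$-manifolds.

\begin{theorem}\label{thm:main}
Fix a framed link $L$, a knot $K$ and a closed oriented $3$-manifold
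$Y$. Let $q=\e(h/N)$ be a primitive $N$-th root of unity. Each of the
following can be computed deterministically, with error at most
$2^{-n}$, in $(n+\Sigma)^{O(1)}$ bit operations:
\begin{enumerate}
\item the colored Jones invariant $J_L(c;q)$, for any colors $c_j\le N$;
\item the Kashaev invariant $\langle K\rangle_q$;
\item the Witten--Reshetikhin--Turaev invariant $\tau_q(Y)$.
\end{enumerate}
For every $N\ge3$, the time is $(n+\log N)^{O(1)}$ for all but a
proportion $O(\log\log N/\log N)$ of the primitive $N$-th roots of unity.
\end{theorem}

\noindent
By Proposition~\ref{prop:lower}, the dependence on $\Sigma$ is necessary
in (2), up to the exponent. Passing to convergents, we also reach
exponentially large colors at a fixed point of the unit circle.

\begin{theorem}\label{thm:irrational}
Fix $L$ and an irrational $\alpha=[0;a_1,a_2,\dots]$ with
$a_1+\dots+a_i\le(i+1)^{O(1)}$, whose partial quotients are supplied on
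request. Then $J_L(c;\e(\alpha))$ can be computed with error at most
$2^{-n}$ in $(n+\log\max_jc_j)^{O(1)}$ bit operations. The growth
condition holds for all quadratic irrationals and for almost every
$\alpha$.
\end{theorem}

\noindent
Several ingredients have a history. Splitting $(q)_m$ along the
Ostrowski digits of $m$ is standard in the theory of sine products
\cite{Lubinsky}, and Aistleitner and Borda applied it to \eqref{eq:41}
\cite{AB}. Bettin and Drappeau proved a reciprocity law for a single
symbol $(q)_m$ and iterated it along the continued fraction \cite{BD}.
Following such products on shrinking neighborhoods of a point is a form
of renormalization; see Koch \cite{Koch}. Addition of Ostrowski
expansions can be checked by a finite automaton \cite{HT,BSS}, and
Lemma~\ref{lem:carry} is a version of this fact. Summing a polynomial
digit by digit is familiar from tensor methods in numerical analysis
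\cite{Khoromskij}. Our contribution is to show that, at a root of unity,
these devices together evaluate $q$-hypergeometric sums in any fixed
number of variables, with a polynomial bound on the precision needed.

\subsection*{Outlook}
\noindent
We gain nothing at $q=\e(1/N)$, where $\Sigma=N$. For the figure-eight
knot the length of the answer forces this. The number $\tau_q(Y)$,
however, has only polynomial size at this root, and we do not know
whether it can be computed there in polylogarithmic time.

\noindent
The exponents in our bounds are large and depend on the link. We have
not optimized them, and the algorithm has not been implemented. Some
dependence is to be expected, since approximating the Jones polynomial
of a variable link is $\#\mathrm P$-hard \cite{Kuperberg}.

\subsection*{Outline}
\noindent
In Section~\ref{sec:products} we write every $(q)_m$ as a product of
values of $s$ entire functions, and approximate these functions by
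polynomials. Section~\ref{sec:sums} contains the summation algorithm;
its result is Theorem~\ref{thm:sums}. Theorems~\ref{thm:main}
and~\ref{thm:irrational} are deduced in Section~\ref{sec:invariants}.
Section~\ref{sec:41} gives the lower bound and
Theorem~\ref{thm:special}.

\section*{Notation and conventions}

\noindent
\emph{Roots of unity.}
Throughout, $N\ge2$, $0<h<4N$ and $\gcd(h,N)=1$. For rational $\lambda$
we put $q^\lambda=\e(\lambda h/N)$. We write
\[
 \{m\}=q^{m/2}-q^{-m/2},\qquad [m]=\frac{\{m\}}{\{1\}},\qquad
 \{m\}!=\prod_{j=1}^m\{j\}=(-1)^mq^{-m(m+1)/4}(q)_m .
\]
Since $\prod_{j=1}^{N-1}(1-q^j)=N$ and $\bar q^{\,j}=q^{N-j}$, we have
the reflection formula
\begin{equation}\label{eq:reflection}
 \overline{(q)_m}\,(q)_{N-1-m}=N\qquad(0\le m<N).
\end{equation}

\noindent
\emph{Continued fractions.}
Except in Subsection~\ref{subsec:irrational},
$\alpha=[0;a_1,\dots,a_s]$ is the fractional part of $h/N$. Its
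convergents are $h_i/N_i$, with $(h_{-1},N_{-1})=(1,0)$,
$(h_0,N_0)=(0,1)$ and $N_s=N$. Put
\[
 \delta_i=N_i\alpha-h_i\in\tfrac1N\Z,\qquad \eta_i=|\delta_i|,
\]
and let $\|x\|$ be the distance from $x$ to $\Z$. We use the standard
relations \cite{RS}
\begin{gather}
 \eta_{i-1}=a_{i+1}\eta_i+\eta_{i+1},\qquad
 N_i\eta_{i-1}+N_{i-1}\eta_i=1,\label{eq:cf}\\
 \|j\alpha\|\ge\eta_{i-1}\ge\frac1{2N_i}\qquad(0<j<N_i).\label{eq:sep}
\end{gather}
One has $s=O(\log N)$, and $N\le\prod(a_i+1)\le2^\Sigma$.

\noindent
\emph{Quantum invariants.}
We use the $\mathfrak{sl}_2$ invariants of \cite{RT,KM}. The Laurent
polynomial $J_L(c;q)$ in $q^{1/4}$ is obtained by coloring the $j$-th
component of $L$ with the irreducible module of dimension $c_j$. The
$0$-framed unknot has value $[c]$. The quotient $J'_L=J_L/[c_1]$ is
again a Laurent polynomial, and for a $0$-framed knot
$\langle K\rangle_q=J'_K(N;q)$ \cite{MM,Zagier}.

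\noindent
For $3$-manifolds we take $h$ odd, so that $q^{1/4}$ has order $4N$.
Every primitive $N$-th root of unity can be written in this way. Let $Y$
be obtained by surgery on $L$, and let the linking matrix have $\sigma_+$
positive and $\sigma_-$ negative eigenvalues. Then
\begin{equation}\label{eq:wrt}
 \tau_q(Y)=\frac{Z_L}{Z_+^{\sigma_+}Z_-^{\sigma_-}},\qquad
 Z_L=\sum_{1\le c_j<N}J_L(c;q)\prod_j[c_j].
\end{equation}
Here $Z_\pm$ is $Z_L$ for the unknot with framing $\pm1$, and
$|Z_\pm|^2=\sum_{c=1}^{N-1}[c]^2\ge1$.

\noindent
\emph{Computation.}
Time means the number of bit operations of a deterministic algorithm.
To compute $z$ \emph{to $n$ bits}, $n\ge2$, is to produce a Gaussian
rational within $2^{-n}$ of $z$. Implied constants may depend on the
data declared fixed, but not on $h$, $N$, $n$ or the colors.

\section{\texorpdfstring{$q$}{q}-Pochhammer symbols and continued fractions}
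\label{sec:products}

\subsection{The product formula}

\noindent
Every integer $0\le m<N$ has a unique Ostrowski expansion \cite{RS}
\begin{equation}\label{eq:ostrowski}
 m=\sum_{i=0}^{s-1}b_iN_i,\qquad 0\le b_i\le a_{i+1},\quad b_0<a_1,\quad
 b_{i-1}=0\text{ if }b_i=a_{i+1}.
\end{equation}
Every string satisfying these rules occurs, and
$\sum_{l<i}b_lN_l<N_i$ for all $i$. For $0\le i\le s$ put
\[
 m^{(i)}=\sum_{l\ge i}b_lN_l,\qquad x^{(i)}=\sum_{l\ge i}b_l\delta_l,
 \qquad R_i=\eta_{i-1}+\eta_i .
\]
Then $m^{(i)}\alpha\equiv x^{(i)}\bmod\Z$. By \eqref{eq:cf},
\begin{equation}\label{eq:radii}
 R_i=R_{i+1}+a_{i+1}\eta_i,\qquad \frac1N\le R_i\le\frac2{N_i},\qquad
 |x^{(i)}|\le R_i .
\end{equation}

\begin{definition}
For $-1\le i<s$, the \emph{block} of level $i$ is the entire function
\[
 F_i(x)=\prod_{j=1}^{N_i}\bigl(1-\e(x+j\alpha)\bigr).
\]
Thus $F_{-1}=1$ and $F_0(x)=1-\e(x+\alpha)$.
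\end{definition}

\begin{lemma}\label{lem:product}
For $m$ as in \eqref{eq:ostrowski},
\begin{equation}\label{eq:product}
 (q)_m=\prod_{i=0}^{s-1}\ \prod_{t=0}^{b_i-1}
        F_i\bigl(x^{(i+1)}+t\delta_i\bigr).
\end{equation}
There are at most $\Sigma$ factors, and every argument of $F_i$ has
absolute value at most $R_i$. Moreover, for $0\le i\le s-2$,
\begin{equation}\label{eq:recursion}
 F_{i+1}(x)=F_{i-1}(x+a_{i+1}\delta_i)
            \prod_{t=0}^{a_{i+1}-1}F_i(x+t\delta_i).
\end{equation}
\end{lemma}

\begin{proof}
The product of $1-\e(x+j\alpha)$ over $k<j\le k+N_i$ is
$F_i(x+k\alpha)$, and $F_i$ has period $1$. Cut $1,\dots,m$ into
$b_{s-1}$ intervals of length $N_{s-1}$, followed by $b_{s-2}$ intervals
of length $N_{s-2}$, and so on. The intervals of level $i$ have
$k=m^{(i+1)}+tN_i$, so $k\alpha\equiv x^{(i+1)}+t\delta_i$. This gives
\eqref{eq:product}, and \eqref{eq:radii} bounds the arguments. The same
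cutting, applied to $N_{i+1}=a_{i+1}N_i+N_{i-1}$, gives
\eqref{eq:recursion}.
\end{proof}

\begin{example}
For $\alpha=3/8=[0;2,1,2]$ we have $(N_0,N_1,N_2)=(1,2,3)$ and
$\delta_2=1/8$. The expansion $7=2N_2+N_0$ gives
$(q)_7=F_2(0)F_2(1/8)F_0(1/4)$.
\end{example}

\subsection{Polynomial approximation of the blocks}

\noindent
The block $F_i$ has $N_i$ factors, but it is only needed on a disc of
radius at most $2/N_i$. On such a disc it is close to a polynomial of
small degree. To prove this we first bound its size.

\noindent
We use the Denjoy--Koksma inequality \cite[Chapter~VI]{Herman}: if
$\phi$ has bounded variation on $\R/\Z$, $\gcd(u,v)=1$ and
$|\beta-u/v|<v^{-2}$, then
\[
 \Bigl|\sum_{j=1}^{v}\phi(x+j\beta)-v\int_0^1\phi\Bigr|
 \le\operatorname{Var}\phi\qquad(x\in\R).
\]
For $T\ge1$ let $\phi_T(y)=\max(\log|1-\e(y)|,-\log T)$. Its variation
is $2\log2T$. Since $\log|1-\e(y)|$ has mean zero and
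$|1-\e(y)|\ge4\|y\|$, the mean of $\phi_T$ lies between $0$ and
$2\int_0^{1/(4T)}\log\frac1{4Ty}\,dy=\frac1{2T}$. Hence, for $v\le T$,
\begin{equation}\label{eq:DK}
 \Bigl|\sum_{j=1}^{v}\phi_T(x+j\beta)\Bigr|\le\tfrac12+2\log2T .
\end{equation}

\begin{lemma}\label{lem:bound}
Put $B=7e^{8\pi}N^2$. For $0\le i<s$ and complex $x$ with
$|x|\le2R_i$, one has $|F_i(x)|\le B$.
\end{lemma}

\begin{proof}
For real $x$, \eqref{eq:DK} with $T=N$ gives
$|F_i(x)|\le e^{1/2}(2N)^2\le7N^2$. Now $F_i$ is a polynomial of degree
$N_i$ in $z=\e(x)$. The maximum principle, inside and outside the unit
circle, gives $|F_i(x)|\le7N^2\max(1,|z|)^{N_i}$ for all $x$. Finally
$|z|^{N_i}\le e^{4\pi N_iR_i}\le e^{8\pi}$ on the given disc.
\end{proof}

\begin{proposition}\label{prop:approx}
Given $p\ge1$, one can compute in time $(p+\Sigma)^{O(1)}$ an integer
$D=O(p+\Sigma^2)$ and polynomials $P_0,\dots,P_{s-1}$ of degree at most
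$D$, with coefficients in $8^{-D}\Z[\ii]$, such that
\[
 |P_i(x)-F_i(x)|\le2^{-p}\qquad(|x|\le R_i).
\]
\end{proposition}

\begin{proof}
For a power series $f$, let $\mathrm T f$ be its Taylor polynomial of
degree $D$ at $0$. To \emph{round} a polynomial means to replace each
coefficient by an element of $8^{-D}\Z[\ii]$ within $8^{-D}$ of it. Put
$P_{-1}=1$, and let $P_0$ be a rounding of $\mathrm T F_0$. Given
$P_{i-1}$ and $P_i$, let $G$ be the right side of \eqref{eq:recursion}
with $P$ in place of $F$, and let $P_{i+1}$ be a rounding of
$\mathrm T G$.

We need three estimates on the disc $|x|\le R_i$. Lemma~\ref{lem:bound}
and Cauchy's inequalities give $|F_i-\mathrm T F_i|\le B2^{-D}$.
Cauchy's inequalities also give $\sup|\mathrm T f|\le(D+1)\sup|f|$ for
every entire $f$. Since $R_i\le2$, rounding changes a polynomial of
degree $D$ by at most $2^{D+1}8^{-D}\le2^{-D}$. Set
\[
 E_i=2B\,2^{-D}\bigl(8B(D+1)\bigr)^{a_1+\dots+a_i}.
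\]
We have $\log B=O(\Sigma)$. If $D=C(p+\Sigma^2)$ with a sufficiently
large absolute constant $C$, then $E_i\le2^{-p}$ for all $i\le s$.

We claim that $|P_i-F_i|\le E_i$ on $|x|\le R_i$. This holds for $i=0$.
Suppose it holds up to $i$, and write $a=a_{i+1}$. For $|x|\le R_{i+1}$,
all arguments in \eqref{eq:recursion} have absolute value at most $R_i$,
by \eqref{eq:radii}. The radii decrease and $P_{-1}=F_{-1}$. So each of
the $a+1$ factors is approximated within $E_i$, and both it and its
approximation are bounded by $2B$. Therefore
\[
 |G-F_{i+1}|\le(a+1)(2B)^aE_i\le(4B)^aE_i .
\]
The three estimates now give
\[
 |P_{i+1}-F_{i+1}|\le(D+1)(4B)^aE_i+2B\,2^{-D}\le E_{i+1},
\]
which proves the claim.

It remains to bound the time. The coefficients of $F_0$ are elementary
expressions in $\pi$ and $\e(\alpha)$, computable to $3D$ bits in
polynomial time. By the claim and $R_i\ge1/N$, the coefficients of every
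$P_i$ are at most $2BN^D$ in absolute value, so they have polynomial
length. Each $G$ is a product of at most $\Sigma+1$ such polynomials,
translated by bounded elements of $\frac1N\Z$. It can be computed exactly
in polynomial time, and there are fewer than $s$ steps.
\end{proof}

\section{\texorpdfstring{$q$}{q}-hypergeometric sums}
\label{sec:sums}

\noindent
We now sum over many values of $m$ at once, reading their digits from
the most significant downwards. The digits already read affect what
follows in two ways. They leave a carry in each linear constraint, and
they determine the points $x^{(i)}$. There are boundedly many carries.
There are many points, but they only enter through polynomials, so it is
enough to know their moments.

\subsection{Linear equations and carries}

\noindent
Fix a nonzero integer matrix $A$ with $u$ columns, and let $\kappa$ be
the largest sum of the absolute values in one of its rows. Fix also, for
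each $1\le\nu\le u$, one of the three functions
\[
 g_\nu(m)=1,\qquad g_\nu(m)=(q)_m,\qquad g_\nu(m)=\overline{(q)_m}.
\]
For an integer vector $y$ with entries $O(N)$, consider
\begin{equation}\label{eq:basic}
 S_A(y)=\sum_{\substack{m\in\{0,\dots,N-1\}^u\\Am=y}}
        \ \prod_{\nu=1}^ug_\nu(m_\nu).
\end{equation}

\begin{definition}
A \emph{prefix of level $i$} is a choice of digits $b_{\nu l}$, for
$1\le\nu\le u$ and $i\le l<s$, obeying the rules in
\eqref{eq:ostrowski}. It determines vectors $m^{(l)}$ and $x^{(l)}$, with
$u$ entries each, for $l\ge i$. Its \emph{carries} are
$\rho_l=y-Am^{(l)}$. The prefix is \emph{live} if all entries of $\rho_l$
have absolute value at most $\kappa N_l$, for every $i\le l\le s$.
\end{definition}

\begin{lemma}\label{lem:carry}
Every prefix of a solution of $Am=y$ is live. Over all live prefixes of
level $i$, each entry of $\rho_i$ takes at most $(2\kappa+1)(8\kappa+1)$
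values.
\end{lemma}

\begin{proof}
For a solution we have $\rho_l=A(m-m^{(l)})$, and the entries of
$m-m^{(l)}$ lie in $[0,N_l)$. This gives the first assertion.

For any prefix, $\rho_i\alpha\equiv y\alpha-Ax^{(i)}$ modulo integers.
Let $\rho$ be a given entry of $\rho_i$. By \eqref{eq:radii}, the point
$\rho\alpha\in\R/\Z$ lies in an arc of length at most $4\kappa/N_i$ which
does not depend on the prefix. By \eqref{eq:sep}, at most $8\kappa+1$ out
of any $N_i$ consecutive integers have this property. The range
$|\rho|\le\kappa N_i$ is covered by $2\kappa+1$ such runs of integers.
\end{proof}

\begin{proposition}\label{prop:basic}
The sum $S_A(y)$ has absolute value at most $2^{O(\Sigma^2)}$, and it can
be computed to $n$ bits in time $(n+\Sigma)^{O(1)}$.
\end{proposition}

\begin{proof}
By \eqref{eq:product} and Lemma~\ref{lem:bound}, each of the at most
$N^u$ summands is a product of at most $u\Sigma$ factors bounded by $B$.
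This proves the first assertion. Replace every $F_i$ by the polynomial
$P_i$ of Proposition~\ref{prop:approx}, and call the resulting sum
$\widetilde S$. Then
\[
 |S_A(y)-\widetilde S|\le N^u\,u\Sigma\,(2B)^{u\Sigma}\,2^{-p}\le2^{-n}
\]
for a suitable $p=n+O(\Sigma^2)$. We shall compute $\widetilde S$
exactly.

According to the type of $g_\nu$, let $f_{\nu,i,b}(x)$ be $1$, the
polynomial $\prod_{t<b}P_i(x+t\delta_i)$, or this polynomial with
conjugated coefficients. For $b\le a_{i+1}$ its degree is at most
$a_{i+1}D$. Give a prefix of level $i$ the weight
\[
 w=\prod_{\nu=1}^u\ \prod_{l=i}^{s-1}
   f_{\nu,l,b_{\nu l}}\bigl(x_\nu^{(l+1)}\bigr).
\]
The \emph{state} $\omega$ of the prefix consists of $\rho_i$ and the set
of $\nu$ with $b_{\nu i}=a_{i+1}$; this set is empty for $i=s$. By
Lemma~\ref{lem:carry}, live prefixes have $O(1)$ states at each level.
Put $D_i=(a_1+\dots+a_i)D$. For $k\in\{0,\dots,D_i\}^u$ define the moment
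\[
 \mu_i(\omega,k)=\sum w\prod_{\nu=1}^u\bigl(x_\nu^{(i)}\bigr)^{k_\nu},
\]
where the sum is over the live prefixes of level $i$ and state $\omega$.
All the $x_\nu^{(l)}$ are real. Lemmas~\ref{lem:product}
and~\ref{lem:carry} therefore show that $\widetilde S$ is the sum of the
$\mu_0(\omega,0)$ over the states with $\rho_0=0$.

At level $s$ there is only the empty prefix, with $w=1$ and $x^{(s)}=0$,
so the moments are known. Suppose we know them at level $i+1$. Take a
state $\omega$ that occurs there and a tuple
$b\in\{0,\dots,a_{i+1}\}^u$ of new digits. The pair $(\omega,b)$
determines whether the digit rules hold. It determines the new carry
$\rho_i=\rho_{i+1}-N_iAb$, hence whether the extended prefixes are live,
and it determines their state $\omega'$. For an allowed pair and
$k\in\{0,\dots,D_i\}^u$, expand
\[
 \prod_{\nu=1}^uf_{\nu,i,b_\nu}(X_\nu)\,(X_\nu+b_\nu\delta_i)^{k_\nu}
 =\sum_{k'}\gamma_{k'}\prod_{\nu=1}^uX_\nu^{k'_\nu}.
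\]
The degree in each variable is at most $a_{i+1}D+D_i=D_{i+1}$. Since
$x^{(i)}=x^{(i+1)}+b\delta_i$, the pair contributes exactly
\[
 \sum_{k'}\gamma_{k'}\,\mu_{i+1}(\omega,k')
\]
to $\mu_i(\omega',k)$. Adding these contributions gives all moments of
level $i$.

There are $s\le\Sigma$ levels. At each there are $O((\Sigma+1)^u)$ pairs
$(\omega,b)$, and at most $(D\Sigma+1)^u$ choices for each of $k$ and
$k'$. The number of arithmetic operations is thus polynomial in
$n+\Sigma$. All moments and all $\gamma_{k'}$ lie in
$(8N^2)^{-uD\Sigma}\Z[\ii]$. The moments are bounded by
$N^u(2B)^{u\Sigma}2^{uD\Sigma}$. The $\gamma_{k'}$ are coefficients of a
product of polynomially many polynomials of polynomial length. So all
numbers that occur have polynomial length.
\end{proof}

\subsection{Quadratic phases and denominators}

\noindent
A state sum also contains powers of $q$ and symbols $(q)_m$ in the
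denominator. The reflection formula removes both. In particular, we
never have to approximate a function near a pole.

\begin{definition}\label{def:sum}
Fix a polynomial $Q$ of degree at most $2$ in $d$ variables with rational
coefficients, integral linear forms $\ell,\ell_1,\dots,\ell_r$, and
exponents $\epsilon_\nu\in\{-1,0,1\}$. For integers $\lambda_\nu$ with
$|\lambda_\nu|\le N$, the associated \emph{$q$-hypergeometric sum} is
\[
 S=\sum_k(-1)^{\ell(k)}q^{Q(k)}
   \prod_{\nu=1}^r(q)_{\ell_\nu(k)+\lambda_\nu}^{\,\epsilon_\nu}.
\]
It extends over all $k\in\{0,\dots,N-1\}^d$ such that
$0\le\ell_\nu(k)+\lambda_\nu<N$ for every $\nu$.
\end{definition}

\noindent
A form with $\epsilon_\nu=0$ only restricts the range of summation. Two
opposite forms of this kind impose a linear equation.

\begin{theorem}\label{thm:sums}
The sum $S$ has absolute value at most $2^{O(\Sigma^2)}$. Given $h$, $N$,
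$n$ and the $\lambda_\nu$, it can be computed to $n$ bits in time
$(n+\Sigma)^{O(1)}$.
\end{theorem}

\begin{proof}
Choose an even integer $\Delta>0$ such that $\Delta Q$ has integral
coefficients. Split $S$ into $\Delta^d$ sums by writing $k=\Delta z+k_0$
with $k_0\in\{0,\dots,\Delta-1\}^d$. In each of them the sign is
constant, and $Q(k)-Q(k_0)$ is an integral combination of the monomials
$z_i$ and $z_iz_j$. Also $0\le z_i\le(N-1)/2$, so $z_i+z_j<N$.

For $0\le m<N$ put
\[
 \Theta(m)=(-1)^mq^{m(m+1)/2}=\frac{(q)_m}{\overline{(q)_m}} .
\]
Comparing exponents gives
\[
 q^{z_iz_j}=\frac{\Theta(z_i+z_j)}{\Theta(z_i)\Theta(z_j)},\qquad
 q^{z_i}=\frac{\Theta(z_i)^4}{\Theta(2z_i)} .
\]
The summand is therefore $\pm q^{Q(k_0)}$ times a fixed number of
factors $(q)_m^{\pm1}$ and $\overline{(q)_m}^{\,\pm1}$. Each argument $m$
is an affine function of $z$ with values in $[0,N)$. By
\eqref{eq:reflection},
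\[
 \frac1{(q)_m}=\frac{\overline{(q)_{N-1-m}}}N,\qquad
 \frac1{\overline{(q)_m}}=\frac{(q)_{N-1-m}}N .
\]
After this substitution only a fixed power of $N$ remains in the
denominator.

Take as variables the $z_i$, the $k_i$, the numbers
$\ell_\nu(k)+\lambda_\nu$, and one further variable for the argument of
each factor. Let all of them range over $\{0,\dots,N-1\}$. They are
determined by $z$ through a system $Am=y$, where $A$ is fixed and $y$
has entries $O(N)$. The solutions correspond bijectively to the terms of
our sum. Each of the $\Delta^d$ sums is thus of the form
\eqref{eq:basic}, multiplied by $\pm q^{Q(k_0)}$ and a fixed nonpositive
power of $N$. Apply Proposition~\ref{prop:basic}, and compute
$q^{Q(k_0)}$ to $n+O(\Sigma^2)$ bits.
\end{proof}

\section{Quantum invariants and \texorpdfstring{$q$}{q}-hypergeometric sums}
\label{sec:invariants}

\subsection{The state sum of a braid}

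\noindent
It is well known that colored Jones polynomials are $q$-hypergeometric
multisums \cite{GL}. We recall the construction, because we need the
arguments of all factorials to be smaller than the largest color.

\begin{lemma}\label{lem:state}
Fix a framed link $L$. Both $J_L(c;q)$ and $J'_L(c;q)$ are sums, over a
fixed number of indices, of terms of the shape in
Definition~\ref{def:sum}, with the numbers $c_j-1$ among the variables.
All indices and all arguments of $q$-Pochhammer symbols lie in
$[0,\max_jc_j)$. For colors $c_j\le N$, both are $q$-hypergeometric sums
with fixed $Q$, $\ell$, $\ell_\nu$ and $\epsilon_\nu$.
\end{lemma}

\begin{proof}
We use the braid description of \cite{RT,KM}, first for generic $q$. The
module of dimension $c$ has a basis $v_0,\dots,v_{c-1}$ with
\[
 Hv_i=(c-1-2i)v_i,\qquad Ev_i=[c-i]v_{i-1},\qquad Fv_i=[i+1]v_{i+1},
\]
where $v_{-1}=v_c=0$. A crossing acts by the flip of two tensor factors
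composed with one of
\begin{align*}
 \mathcal R&=q^{H\otimes H/4}\sum_{t\ge0}q^{t(t-1)/4}\,
       \frac{\{1\}^{2t}}{\{t\}!}\,E^t\otimes F^t,\\
 \mathcal R^{-1}&=\sum_{t\ge0}(-1)^tq^{-t(t-1)/4}\,
       \frac{\{1\}^{2t}}{\{t\}!}\,(E^t\otimes F^t)\,q^{-H\otimes H/4}.
\end{align*}
For colors $c,c'$, the coefficient of $v_{i-t}\otimes v_{j+t}$ in
$\mathcal R^{\pm1}(v_i\otimes v_j)$ is therefore
\begin{equation}\label{eq:crossing}
 (\pm1)^t\,q^{Q_\pm}\,
 \frac{\{c-1-i+t\}!\;\{j+t\}!}{\{t\}!\;\{c-1-i\}!\;\{j\}!}.
\end{equation}
Here $Q_\pm$ is a quadratic polynomial in $c,c',i,j,t$, and the indices
satisfy $0\le t\le i<c$ and $0\le j\le j+t<c'$. All five arguments lie in
$[0,\max(c,c'))$.

Write $L$ as the closure of a fixed braid. Then $J_L$ is the trace of
the braid operator multiplied by $q^{H/2}$ on each strand. A change of
framing contributes fixed powers of $q^{(c_j^2-1)/4}$. For $J'_L$ one
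leaves an outer strand, chosen on the first component, open. The partial
trace over the other strands is the scalar $J'_L$, which we read off on
$v_0$.

Expand either trace in the given bases. There is one index for each edge
of the diagram and one index $t$ for each crossing. Each term is a
product of coefficients \eqref{eq:crossing} and of a power of $q$ with
quadratic exponent. The indices satisfy linear equations at the
crossings, and an inequality $0\le c_j-1-i$ on each edge. The colors are
prescribed by further linear equations, with constant terms
$\pm(c_j-1)$. If all $c_j\le N$, these conditions are of the kind allowed
in Definition~\ref{def:sum}. No denominator then vanishes at a primitive
$N$-th root of unity, so the formula specializes.
\end{proof}

\subsection{Roots of unity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (1) and (2) follow from Lemma~\ref{lem:state} and
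Theorem~\ref{thm:sums}.

For (3), drop the equations that prescribe the colors, and insert the
factors
\[
 [c_j]=\frac{\{c_j\}!}{\{c_j-1\}!\,\{1\}!}.
\]
In Definition~\ref{def:sum} these factors restrict the colors to exactly
the range $1\le c_j<N$. So $Z_L$, $Z_+$ and $Z_-$ are $q$-hypergeometric
sums. They are bounded by $2^{O(\Sigma^2)}$, and $|Z_\pm|\ge1$. Computing
them to $n+O(\Sigma^2)$ bits therefore gives the quotient \eqref{eq:wrt}
to $n$ bits.

For the last assertion we use a theorem of Yao and Knuth \cite{YK}: the
sum of all partial quotients of the fractions $h/N$, $1\le h\le N$, is
$O(N\log^2N)$. Hence $\Sigma>(\log N)^3$ for only $O(N/\log N)$ residues
$h$. The number of primitive $N$-th roots of unity is at least a
constant times $N/\log\log N$.
\end{proof}

\subsection{Irrational points of the circle}\label{subsec:irrational}

\noindent
In this subsection $\alpha$ is irrational, with convergents $h_i/N_i$,
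and $\Sigma_i=a_1+\dots+a_i$. At $q=\e(\beta)$ we take
$q^{1/4}=\e(\beta/4)$.

\begin{proof}[Proof of Theorem~\ref{thm:irrational}]
Let $i\ge1$ be minimal with $N_i\ge\max_jc_j$, so that
$i=O(1+\log\max_jc_j)$. Let $I$ be the interval of all
$\beta=[0;a_1,\dots,a_i,\xi]$ with real $\xi>1$. It contains $\alpha$, and
it contains $h_s/N_s$ for every $s\ge i+2$. We bound the derivative of
$J(\beta)=J_L(c;\e(\beta))$ on $I$.

Let $\beta\in I$ and $q=\e(\beta)$. The number $\beta$ has the convergents
$h_l/N_l$ for $l\le i$. So \eqref{eq:sep} holds for $\beta$, and
$|1-q^j|\ge2/N_i$ for $0<j<N_i$. For these $j$ we have
$\log|1-q^j|=\phi_{N_i}(j\beta)$. Cut $1,\dots,m$ into at most $\Sigma_i$
intervals as in Lemma~\ref{lem:product}, and apply \eqref{eq:DK} to each.
This gives
\[
 \bigl|\log|(q)_m|\bigr|\le\Sigma_i\bigl(\tfrac12+2\log2N_i\bigr)
 =O(\Sigma_i^2)\qquad(0\le m<N_i).
\]
The state sum of Lemma~\ref{lem:state} has $N_i^{O(1)}$ terms. Each has
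size at most $2^{O(\Sigma_i^2)}$, and its logarithmic derivative in
$\beta$ is $O(N_i^3)$. Thus $|dJ/d\beta|\le2^{C\Sigma_i^2}$ on $I$, for an
integer $C$ depending only on $L$.

Take $s=i+2+n+C\Sigma_i^2$. Since
$|\alpha-h_s/N_s|\le1/(N_sN_{s+1})\le2^{-s}$, we get
$|J(\alpha)-J(h_s/N_s)|\le2^{-n-1}$. Theorem~\ref{thm:main} computes
$J(h_s/N_s)$ to $n+1$ bits in time $(n+\Sigma_s)^{O(1)}$. By the growth
condition, first $s$ and then $\Sigma_s$ are polynomial in
$n+\log\max_jc_j$.

Quadratic irrationals have bounded partial quotients. For almost every
$\alpha$, the Borel--Bernstein theorem gives $a_i\le i^2$ for all large
$i$ \cite{RS}.
\end{proof}

\section{The figure-eight knot}\label{sec:41}

\noindent
Could $\Sigma$ be replaced by $\log N$ in Theorem~\ref{thm:main}? Not for
Kashaev invariants, because one large partial quotient already makes
\eqref{eq:41} too long to write down. This phenomenon is known, and
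asymptotic formulas are proved in \cite{BD,AB}. We include a short proof
of the uniform inequality that we need.

\begin{proposition}\label{prop:lower}
There is an absolute constant $C$ such that
$\Sigma\le C(\log\langle4_1\rangle_q)^2$ at every root of unity $q\ne1$.
In particular, writing the integer part of $\langle4_1\rangle_q$ takes
time at least a constant multiple of $\Sigma^{1/2}$.
\end{proposition}

\begin{proof}
Let $a=a_{i+1}$ be the largest of $a_1,\dots,a_s$. Put $v=N_i$,
$b=\lfloor a/20\rfloor$ and $m=bv<N$. By \eqref{eq:cf} we have
$v\eta_i\le N_i/N_{i+1}\le1/a$. Fix $0\le t<b$. For $1\le j\le v$,
\[
 (tv+j)\alpha\equiv\frac{jh_i+\theta_j}{v}\pmod\Z,\qquad
 \theta_j=(tv+j)\delta_i,
\]
where $|\theta_j|\le1/20$ and $|\theta_j-\theta_v|\le1/a$. If every
$\theta_j$ is replaced by $\theta_v$, the product of the corresponding
factors of $|(q)_m|$ becomes
\[
 \prod_{j=1}^{v}\Bigl|1-\e\Bigl(\frac{jh_i+\theta_v}v\Bigr)\Bigr|
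 =|1-\e(\theta_v)|\le\frac{\pi}{10}<\frac13 .
\]
The factor $j=v$ is not changed by this replacement. For $0<r<v$ and
$|\theta|\le1/20$, the inequality $|\pi\cot\pi y|\le1/\|y\|$ gives
\[
 \Bigl|\frac{d}{d\theta}\log\Bigl|1-\e\Bigl(\frac{r+\theta}v\Bigr)\Bigr|\Bigr|
 \le\frac2{\min(r,v-r)} .
\]
Summing over $r$, the replacement changes the logarithm of the product
by at most $4(1+\log N)/a$. Multiplying over the $b$ values of $t$, we
obtain
\[
 |(q)_m|\le3^{-b}(eN)^{1/5}\le3^{-b}N .
\]
By \eqref{eq:reflection}, $|(q)_{N-1-m}|\ge3^b$. Also $(q)_{N-1}=N$. Hence
$\langle4_1\rangle_q\ge\max(9^b,N^2)$. It follows that both $a<20(b+1)$
and $s=O(\log N)$ are $O(\log\langle4_1\rangle_q)$. Finally
$\Sigma\le sa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:special}]
The sum \eqref{eq:41} is \eqref{eq:basic} with $g_1(m)=(q)_m$,
$g_2(m)=\overline{(q)_m}$ and the single equation $m_1-m_2=0$.
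Proposition~\ref{prop:basic} computes it in time $(n+\Sigma)^{O(1)}$. By
Proposition~\ref{prop:lower} this is
$(n+\log\langle4_1\rangle_q)^{O(1)}$.
\end{proof}

\end{document}
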